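\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\CX}{\mathcal X}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\les}{\lesssim}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Coupled continuum limits of Bayesian inverse problems\\ with total variation priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
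\maketitle

\begin{abstract}
We determine the continuum limits of two-dimensional Bayesian inverse problems with the finite-difference isotropic total variation prior and a smooth convex likelihood. Let $N^2$ be the number of pixels, $\alpha$ the weight of the prior and $\tau$ the information in the data. The limit is governed by $b=\lim\alpha/N^2$. If $b<\infty$ and $\tau\to\infty$ in proportion to $\alpha^2/N^2$, the posterior concentrates at the minimizer $u_*$ of a functional in which $|\nabla u|$ is replaced by a strictly convex $C^2$ function. The rescaled fluctuations converge to the Gaussian field whose precision is the Hessian of this functional at $u_*$. We assume neither that the data are small nor that $u_*$ is regular.

For $b=0$ the result is the same as if the grid were refined first and the noise removed afterwards. For $b>0$ these limits do not commute, and the precision operator has variable coefficients. Posterior samples then converge uniformly to a continuous function, even when the MAP estimates converge to an image with jumps. Edges are spread over a width of order at least $1/b$, and this order is sharp. The total variation reconstruction is recovered when $b=\infty$.
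\end{abstract}

\section{Introduction}

A computational Bayesian inverse problem (BIP) starts from a grid, a data misfit and a regularizer made of finite differences. These define a posterior measure in a large finite dimension. One would like to know what this measure looks like when the grid is fine and the data are accurate.

Katsevich \cite{Kat} studied this question for a quadratic regularizer on the circle. He constructed a continuum posterior at a fixed noise level (the \emph{constructive limit}). He also treated the \emph{coupled limit}, in which the mesh size and the noise tend to zero together. Under growth conditions, the posterior is then described by the Laplace approximation: it is centered at the maximum a posteriori (MAP) estimate, and its precision is the Hessian of the cost functional. He proved that the two limits match.

In imaging, a standard regularizer is the total variation (TV) \cite{ROF}, chosen because its minimizers have edges. On an $N\times N$ grid it gives the posterior
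\begin{equation}\label{post}
\mu_N(\mathrm du)\propto\exp\{-\tau_N\Psi_N(u)-\alpha_N\TV_N(u)\}\dd u .
\end{equation}
The Laplace approximation is not available here, since the cost is not differentiable where the image is flat. Lassas and Siltanen \cite{LS} found that, in one dimension and at fixed noise, the MAP estimates and the posteriors require incompatible scalings of $\alpha_N$, and that the limiting posterior comes from a Gaussian smoothness prior. Their example motivated much of the work on discretization invariance; see \cite{LSS}. On a fixed grid the posterior mean is known to behave differently from the MAP estimate \cite{LM,BL}, and in denoising it minimizes a functional with a smooth implicit regularizer \cite{LM,DL}. These results do not describe the limit of \eqref{post} for images, whose increments are dependent, or for small noise.

We give such a description for the isotropic TV prior on the two-dimensional torus. Put
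\begin{equation}\label{params}
\kappa_N=\alpha_N^2/N^2,\qquad b_N=\alpha_N/N^2 .
\end{equation}
The number $\kappa_N$ plays the role of the regularization strength in \cite{Kat}, and $b_N$ is the weight of the prior per pixel. There are four main results.

\paragraph{1. The effective regularizer.}
The free energy $\sigma(p)$ of the prior at mean slope $p\in\R^2$ is a $C^2$ function with positive definite Hessian $A(p)$. It is quadratic to leading order near $0$ and asymptotic to $|p|$ at infinity (Theorem~\ref{thm:sigma}). At fixed $\tau$ and $\kappa$, the posteriors converge to the posterior for the Gaussian prior with precision $-\kappa\dv(A(0)\nabla)$ (Theorem~\ref{thm:constr}).

\paragraph{2. The coupled limit.}
Let $\tau_N\to\infty$, $\kappa_N/\tau_N\to\rho>0$ and $b_N\to b<\infty$. Our principal result, Theorem~\ref{thm:main}, says that the posterior concentrates at the minimizer $u_*$ of
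\begin{equation}\label{Jb}
J_b(u)=\Psi(u)+\rho\int\sigma_b(\nabla u),\qquad
\sigma_b(p)=\begin{cases}b^{-2}\sigma(bp),&b>0,\\ \frac12\,p\cdot A(0)p,&b=0.\end{cases}
\end{equation}
After centering at the posterior mean and multiplying by $\sqrt{\tau_N}$, it converges to $\CN(0,Q^{-1})$, where
\begin{equation}\label{Q}
Q=\Psi''(u_*)-\rho\dv\big(A(b\nabla u_*)\nabla\,\cdot\,\big).
\end{equation}
Thus a Laplace approximation is valid after all, but for $J_b$ in place of the TV functional. The case $b>0$ is that of a fixed amount of information per pixel and a fixed ratio $\alpha_N/\tau_N$.

\paragraph{3. The threshold for matching.}
The coupled limit agrees with the small-noise limit of the constructive posterior when $\tau_N=o(N^2)$. In general it does not when $\tau_N$ is of order $N^2$ (Theorem~\ref{thm:match}).

\paragraph{4. Resolution of edges.}
For $0<b<\infty$, posterior samples converge uniformly to the continuous function $u_*$. The MAP estimates converge to TV reconstructions, which can have jumps. The slope of $u_*$ is $O(b)$ along most rows and columns, and this bound is attained (Theorem~\ref{thm:edge}). In this sense the width of an edge is at least of order $N^2/\alpha_N$, a quantity that grows when the grid is refined at fixed $\alpha$.

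\medskip

The main difficulty is that $|\nabla u|$ is linear along rays, so the posterior has no evident stiffness where the gradient is large. We first show that its local gradients have bounded moments of every order, on average over the grid. For this we compare the measure with its translate by one pixel. In two dimensions their relative entropy is bounded, and we convert this into an $H^1$ bound for the logarithm of the mean gradient. We then identify the linear response of the measure to a change in the data, which yields the Gaussian limit.

The proof uses two dimensions, periodic boundary conditions and Lipschitz measurement kernels. It gives no rates of convergence, and for $b=\infty$ we prove concentration only.

Section~\ref{sec:setting} gives the assumptions, and Section~\ref{sec:est} the a priori estimates. Section~\ref{sec:eff} constructs $\sigma$ and treats linear tilts of the prior. Sections~\ref{sec:constr} and~\ref{sec:coupled} contain the constructive and coupled limits, and Section~\ref{sec:compat} compares them. Work on random interfaces, from which several tools are taken, is discussed in Section~\ref{ssec:relation}. Three lemmas are proved in the appendices.

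\section{Setting and assumptions}\label{sec:setting}

Let $\T=\R^2/\Z^2$ and $\T_N=(\Z/N\Z)^2$. We identify $u:\T_N\to\R$ with the function on $\T$ that equals $u(x)$ on the pixel $N^{-1}(x+[0,1)^2)$. The $L^2(\T)$ pairing is $\ip{\cdot,\cdot}$, and $\nabla$ is the continuum gradient. Set
\[
Du(x)=\big(u(x+e_1)-u(x),\,u(x+e_2)-u(x)\big),\qquad
\TV_N(u)=\frac1N\sum_{x\in\T_N}|Du(x)|,
\]
where $|\cdot|$ is the Euclidean norm. We write $\les$ for inequality up to a constant independent of $N$, and $\Rightarrow$ for weak convergence of laws. Throughout, $N$ is sufficiently large.

Fix $s\in(0,1)$ and let $\CX=H^{-s}(\T)$. The total variation of a grid function $u$ is at most $\sqrt2\,\TV_N(u)$. Hence a sequence with bounded means and bounded $\TV_N$ is bounded in $L^2$ and precompact in $\CX$.

\begin{assumption}\label{ass}
The functionals $\Psi_N,\Psi:\CX\to\R$ are convex and of class $C^2$, and the following hold.
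\begin{enumerate}
\item\label{a1} If $u_N\to u$ in $\CX$, then $\Psi_N^{(k)}(u_N)\to\Psi^{(k)}(u)$ in norm for $k=0,1,2$.
\item\label{a2} The derivative $\Psi_N'(u)$ is bounded in $W^{1,\infty}(\T)$, uniformly in $N$ and in $u$ from any bounded subset of $\CX$.
\item\label{a3} One has $\Psi_N\ge-C$ and $\Psi''(u)[1,1]>0$ for all $u$. On constant functions, $\Psi(c)\to\infty$ as $|c|\to\infty$.
\end{enumerate}
\end{assumption}

This assumption is in force from now on. Its last part ensures that the data determine the mean gray level, on which the prior is flat. It covers the GLM-type likelihoods
\[
\Psi_N(u)=\int_T\Phi\big(\ip{k_t,u},t\big)\,\varpi_N(\mathrm dt).
\]
Here $t$ ranges over a compact metric space and records a detector and its reading, and the probability measures $\varpi_N$ converge weakly. It suffices that $t\mapsto k_t$ be continuous into $C(\T)$ and bounded in $W^{1,\infty}$, that $\int k_t\ne0$, that $\Phi$, $\partial_1\Phi$ and $\partial_1^2\Phi>0$ be continuous, and that $\Phi(z,t)\to\infty$ uniformly in $t$ as $|z|\to\infty$. Deblurring and tomography with Lipschitz apertures are examples.

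\begin{lemma}\label{lem:coer}
Let $F_N:\CX\to\R$ be convex, uniformly bounded below, and uniformly bounded on the unit ball. Suppose that $F_N(c)\to F(c)$ for constants $c$, and that $F(c)\to\infty$ as $|c|\to\infty$. Then there is $c_0>0$ such that
\[
F_N(c+w)\ge c_0|c|-C(1+\|w\|_\CX),\qquad c\in\R,\ w\in\CX .
\]
\end{lemma}

\begin{proof}
Convexity on the line gives $F_N(c)\ge c_0|c|-C$ for large $N$. Put $\epsilon=(2+\|w\|_\CX)^{-1}$. Then $\epsilon c=\epsilon(c+w)+(1-\epsilon)w'$ with $\|w'\|_\CX\le1$. Hence $c_0\epsilon|c|-C\le\epsilon F_N(c+w)+C$.
\end{proof}

The lemma applies to $\Psi_N$. In particular, \eqref{post} defines a probability measure.

\section{General estimates}\label{sec:est}

\subsection{Tilted priors and box measures}

In the variable $\phi=\sqrt{\kappa_N}\,u=b_NNu$, the prior energy is $\sum_x|D\phi(x)|$. Let $p\in\R^2$, and let $f$ be a mean-zero grid function with $\|f\|_\infty\le N$. Define
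\[
\eta_x=p+D\phi(x),\qquad r_x=|\eta_x|,\qquad \nu_x=\eta_x/r_x,\qquad
H(\phi)=\sum_xr_x-N\ip{f,\phi}.
\]
If $e^{-H}$ is integrable on grid functions modulo constants, its normalization is the \emph{tilted prior} $P_{p,f}$. We represent $\phi$ by a function with mean zero. Integration by parts gives $\E[\phi\cdot\partial H]=N^2-1$, that is,
\begin{equation}\label{virial}
\frac1{N^2}\sum_x\E r_x=1-\frac1{N^2}+\frac1{N^2}\sum_xp\cdot\E\nu_x+\ip{f,\E\phi/N}.
\end{equation}

We also use \emph{box measures}. Let $B_L=\{1,\dots,L-1\}^2$, and fix the values of $\phi:\Z^2\to\R$ outside $B_L$. Put $\eta=D\phi$, and let $H$ be the sum of $r_x$ over all stencils $\{x,x+e_1,x+e_2\}$ that meet $B_L$. The box measure has density proportional to $e^{-H}$ in the \emph{free} variables $\phi(x)$, $x\in B_L$. We call $x$ \emph{interior} if its whole stencil is free. On the torus every site is interior. In estimates for box measures we assume that the fixed values are pairwise distinct, which will hold almost surely.

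All these measures are log-concave, with $H\in W^{2,1}_{\rm loc}$. We use two standard facts \cite{BGVV}. Marginals of log-concave measures are log-concave (Pr\'ekopa), and a nonzero seminorm $F$ satisfies $\E\exp(cF/\E F)\le2$ with an absolute $c>0$ (Borell).

Write $\partial_x=\partial/\partial\phi(x)$. The operator $\delta_x=(\partial_{x+e_1},\partial_{x+e_2})$ differentiates in $\eta_x$ with the other heights fixed. Since $|\partial_xH|\le5$, the conditional density of one or two free variables, given the others, has a Lipschitz logarithm. It is therefore bounded by an absolute constant. Consequently
\begin{equation}\label{negmom}
\E r_x^{-3/2}\les1\quad\text{if the stencil of $x$ has at least two free sites.}
\end{equation}

Let $W(\phi)\in\R^2$, and let $U(\phi)$ be a vector field on the space of free variables, extended by zero to the fixed sites. Define
\[
\CE_x(W)=\E\Big[\frac{|W^\perp|^2}{r_x}+|\delta_xW|^2\Big],\qquad
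\CE(U)=\E\Big[\sum_x\frac{|DU(x)^\perp|^2}{r_x}+\sum_{x,x'}\big(\partial_xU(x')\big)^2\Big].
\]
Here $\perp$ denotes the component orthogonal to $\eta_x$, so the first sum in $\CE(U)$ is $H''[U,U]$. Clearly
\begin{equation}\label{sumE}
\sum_{x\ \rm interior}\CE_x\big(DU(x)\big)\les\CE(U).
\end{equation}

\begin{lemma}\label{lem:HS}
For tilted priors and box measures the following hold, with an absolute constant in \eqref{local}.
\begin{enumerate}
\item For every square integrable $Y$ there is an $\CE$-Cauchy sequence of smooth compactly supported fields $U_k$ such that $\CE(U_k)\to\Var Y$ and
\begin{equation}\label{cov}
\Cov(G,Y)=\lim_k\E[\partial G\cdot U_k]\quad\text{for all square integrable }G\in W^{1,1}_{\rm loc}.
\end{equation}
\item If $x$ is interior and $W$ is bounded with bounded continuous derivatives, then
\begin{equation}\label{local}
\E\big[(1+r_x)^{-3}|W|^2\big]\les\CE_x(W).
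\end{equation}
\end{enumerate}
\end{lemma}

The first part is a form of the Helffer--Sj\"ostrand representation \cite{HS,NS}. The lemma is proved in Appendix~\ref{app:HS}. Taking $Y=G$ in \eqref{cov} and using the Cauchy--Schwarz inequality gives two variance bounds. If $G$ is a Lipschitz function of the interior $\eta_x$, with partial gradients $G_x$, and if $z_x\in\R^2$ are deterministic, then
\begin{equation}\label{var}
\Var G\les\sum_x\E\big[(1+r_x)^3|G_x|^2\big],\qquad
\Var\sum_xz_x\cdot\nu_x\le\sum_x|z_x|^2\,\E r_x^{-1}.
\end{equation}

The weight in \eqref{local} decays too fast to exclude jumps. The next inequality has no such weight. Put
\[
\ell(\eta)=\tfrac12\log(1+|\eta|^2),\qquad m_x=1+\E r_x,\qquad\lambda_x=\E\ell(\eta_x).
\]

\begin{lemma}\label{lem:log}
Suppose that a tilted prior satisfies $m_x\le\Gamma m_{x'}$ for all neighbors $x,x'$. Then, for $W$ as in Lemma~\ref{lem:HS} and with constants depending only on $\Gamma$,
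\begin{equation}\label{log}
|\lambda_x-\log m_x|\les1,\qquad \big|\E[\ell'(\eta_x)\cdot W]\big|^2\les\CE_x(W).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:log}.

\subsection{Higher integrability of the gradient}

We call $f$ \emph{$M$-admissible} if $|f|\le M$, $N|Df|\le M$, the measure $P_{0,f}$ exists, and $N^{-2}\sum_x\E r_x\le M$.

\begin{lemma}\label{lem:mom}
Let $f$ be $M$-admissible, $e\in\{e_1,e_2\}$ and $q<\infty$. Under $P_{0,f}$, with constants depending only on $M$ and $q$,
\begin{gather}
\sum_x|\lambda_{x+e}-\lambda_x|^2+\sum_xm_x^{-3}|\E\eta_{x+e}-\E\eta_x|^2\les1,\label{H1}\\
\frac1{N^2}\sum_x\E(1+r_x)^q\les1.\label{mom}
\end{gather}
\end{lemma}

\begin{proof}
We use a probabilistic version of the method of difference quotients. Let $\tilde f=f(\cdot+e)$ and $P_t=P_{0,(1-t)f+t\tilde f}$ for $0\le t\le1$. Then $P_1$ is the law of $\phi(\cdot+e)$ under $P_0$. With $Y=N\ip{\tilde f-f,\phi}$ we have $\frac{\mathrm d}{\mathrm dt}\E_tG=\Cov_t(G,Y)$. Therefore
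\begin{equation}\label{transl}
\int_0^1\Var_tY\dd t=\E_1Y-\E_0Y=\frac1N\sum_x(\tilde f-f)(x)\,\E_0[e\cdot\eta_x]\le M^2.
\end{equation}
The relative entropy of any $P_t$ with respect to any $P_{t'}$ is bounded by the left side. The entropy inequality and Borell's lemma now give
\[
c\,\E_tr_x/m_x(t')\le M^2+\log2 .
\]
Hence all the $m_x(t)$ are comparable. Since $m_x(1)=m_{x+e}(0)$, and $e$ is either basis vector, Lemma~\ref{lem:log} applies to every $P_t$ with $\Gamma=\Gamma(M)$.

Apply \eqref{cov} to $Y$. By \eqref{log}, \eqref{local}, \eqref{sumE} and the bound $\E_t(1+r_x)^3\les m_x^3$,
\[
\sum_x\big|\Cov_t(\ell(\eta_x),Y)\big|^2+\sum_xm_x^{-3}\big|\Cov_t(\eta_x,Y)\big|^2\les\Var_tY.
\]
Integration in $t$ and \eqref{transl} prove \eqref{H1}.

The piecewise linear interpolant of $\lambda$ on $\T$ thus has bounded Dirichlet energy, and it differs from $\lambda$ by a bounded amount. The mean of $\lambda\ge0$ is at most $\log(1+M)$. The Moser--Trudinger inequality \cite{Mos} gives $N^{-2}\sum_xe^{q\lambda_x}\les1$. Finally $\E(1+r_x)^q\les m_x^q\les e^{q\lambda_x}$.
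\end{proof}

If $z$ is a continuous $W^{1,1}$ vector field on $\T$, then $\ip{\dv z,\phi}=-N^{-1}\sum_xz_x\cdot D\phi(x)$, where the components of $z_x$ are averages of those of $z$ over pixel edges. So \eqref{var} and \eqref{mom} give $\Var\ip{\dv z,\phi}\les\|z\|_\infty^2$. Take $z=\nabla\Delta^{-1}g$ for a mean-zero $g$. For the Fourier mode of frequency $k$ the resulting bound is $O(|k|^{-2})$. Thus, for admissible $f$,
\begin{equation}\label{tight}
\Var\ip{g,\phi}\les\|g\|_\infty^2,\qquad \E\|\phi-\E\phi\|_{H^{-s/2}}^2\les1 .
\end{equation}

\section{The effective regularizer}\label{sec:eff}

Let $Z_N(p)$ be the normalizing constant of $P_{p,0}$, and set
\[
\sigma_N(p)=-N^{-2}\log\big(Z_N(p)/Z_N(0)\big).
\]
The subscript $N$ always refers to this function, and the subscript $b$ to the rescaling in \eqref{Jb}.

\begin{theorem}\label{thm:sigma}
The functions $\sigma_N$ converge in $C^2_{\rm loc}(\R^2)$ to an even function $\sigma$. With $A=\sigma''$,
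\begin{equation}\label{sigma}
c(1+|p|)^{-3}I\le A(p)\le CI,\qquad|\sigma'(p)|\le1,\qquad p\cdot\sigma'(p)\ge|p|-1 .
\end{equation}
Moreover, there is a function $\bar\ell(p)=\log(1+|p|)+O(1)$ such that
\begin{equation}\label{logmono}
|\bar\ell(p)-\bar\ell(\tilde p)|^2\les\big(\sigma'(p)-\sigma'(\tilde p)\big)\cdot(p-\tilde p),\qquad p,\tilde p\in\R^2.
\end{equation}
\end{theorem}

In particular, $|p|-1-\log_+|p|\le\sigma(p)\le|p|$.

Suppose that $v\in W^{1,q}(\T)$ for all $q<\infty$. By \eqref{sigma} and H\"older's inequality, the form $\int\nabla h\cdot A(\nabla v)\nabla h$ controls $\|\nabla h\|_{L^q}^2$ for every $q<2$. The completion of the smooth mean-zero functions in this form is therefore a space of Sobolev functions. We denote the associated operator by
\[
\CL_v=-\dv\big(A(\nabla v)\nabla\,\cdot\,\big).
\]
Its inverse on mean-zero $L^2$ functions is given by the Lax--Milgram theorem.

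\begin{theorem}\label{thm:tilt}
Let $f_N$ be $M$-admissible and converge uniformly to $f$. The following hold under $P_{0,f_N}$.
\begin{enumerate}
\item\label{t1} $\E\phi/N\to v$ in $L^1$, where $v$ is the unique mean-zero $W^{1,1}$ solution of $-\dv\sigma'(\nabla v)=f$. It belongs to $W^{1,q}$ for all $q<\infty$.
\item\label{t2} If mean-zero grid functions $g_N$ converge uniformly to $g$, and $\tilde g$ is bounded, then $\Cov(\ip{\tilde g,\phi},\ip{g_N,\phi})\to\ip{\tilde g,\CL_v^{-1}g}$.
\item\label{t3} $\phi-\E\phi\Rightarrow\CN(0,\CL_v^{-1})$ in $\CX$, and every moment of $\|\phi-\E\phi\|_\CX$ is bounded.
\end{enumerate}
\end{theorem}

Both theorems are proved in Sections~\ref{ssec:gibbs}--\ref{ssec:tilt}.

\subsection{Gibbs states}\label{ssec:gibbs}

A \emph{Gibbs state} is a law of $\phi:\Z^2\to\R$, modulo constants, whose conditional law in each translate of each $B_L$ is the box measure. It has \emph{slope} $p$ if $\eta=D\phi$ is stationary, $\E r_0^2<\infty$, and the spatial average of $\eta$ equals $p$ almost surely.

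Let $G$ be either $\nu_0$ or a compactly supported $C^1$ function of finitely many $\eta_x$. Let $\bar G_L$ be the average of those translates of $G$ that involve only interior sites of $B_L$. Let $G_L(\phi)$ be the mean of $\bar G_L$ under the box measure with boundary values $\phi$. Its derivative in the direction of a boundary perturbation $\zeta$ is
\begin{equation}\label{GL}
G_L'(\phi)\zeta=-\Cov(\bar G_L,\partial_\zeta H),
\end{equation}
with the covariance taken in the box. For fixed $L$, this derivative is bounded and continuous in $\phi$. Write $l_e(x)=e\cdot x$.

\begin{lemma}\label{lem:bdry}
Let $\phi,\zeta$ be random functions on $\Z^2$, not necessarily independent. Suppose that the differences $\phi(x)-\phi(x')$, $x\ne x'$, have densities bounded by $C_0$. Suppose also that $D\zeta$ is stationary, has a finite moment of order $7/4$, and has spatial average zero almost surely. Then
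\[
\sup_L\E|G_L'(\phi)l_e|\les|e|,\qquad \lim_{L\to\infty}\E|G_L'(\phi)\zeta|=0,
\]
uniformly over all such $\phi$.
\end{lemma}

The lemma is proved in Appendix~\ref{app:bdry}. Every Gibbs state satisfies the hypothesis on $\phi$ with an absolute $C_0$.

\begin{lemma}\label{lem:uniq}
For each $p$ there is exactly one Gibbs state $\pi_p$ of slope $p$. It is ergodic, and it is the local limit of $P_{p_N,0}$ whenever $p_N\to p$.
\end{lemma}

\begin{proof}
Let $\phi_0,\phi_1$ be independent samples of two such states. Put $\zeta=\phi_1-\phi_0$ and $\phi_t=\phi_0+t\zeta$. The differences of $\phi_t$ have densities bounded by $2C_0$. By stationarity, the Gibbs property and Lemma~\ref{lem:bdry},
\[
\E G(\phi_1)-\E G(\phi_0)=\E[G_L(\phi_1)-G_L(\phi_0)]=\int_0^1\E[G_L'(\phi_t)\zeta]\dd t\to0 .
\]
This proves uniqueness.

Under $P_{p,0}$ we have $\E\eta_x=p$, and \eqref{virial} gives
\begin{equation}\label{mp}
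|p|\le\E r_x\le1+|p|.
\end{equation}
By Borell's lemma all moments of $r_x$ under $P_{p_N,0}$ are bounded. Subsequential local limits therefore exist and are stationary. They are Gibbs states, since box measures depend continuously on the boundary values. By \eqref{var}, the averages of $\eta$ and of any compactly supported $C^1$ local function over a square of side $K$ have variance $O(K^{-2})$. Every limit is thus ergodic with slope $p$.
\end{proof}

\subsection{Linear response}

We differentiate the following two families of measures at $t=0$.
\begin{itemize}
\item[(A)] $P_{p_N+te,\,0}$, where $p_N\to p$ and $e\in\R^2$. Put $Y=-\sum_xe\cdot\nu_x$.
\item[(B)] $P_{0,\,f_N+tg_N}$, where $f_N,g_N$ are as in Theorem~\ref{thm:tilt}. Put $Y=N\ip{g_N,\phi}$ and $e=0$.
\end{itemize}
In both cases \eqref{mom} holds, and $\Var Y\les N^2$ by \eqref{var} or \eqref{tight}. Define
\[
w_N(x)=\frac{\mathrm d}{\mathrm dt}\E\eta_x,\qquad j_N(x)=\frac{\mathrm d}{\mathrm dt}\E\nu_x .
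\]
We regard these, as well as $\E\eta$ and $\E\nu$, as functions on $\T$.

Let $U_k$ be the fields that Lemma~\ref{lem:HS} associates with $Y$. By \eqref{local} and \eqref{sumE}, the fields $e+DU_k(x)$ converge in the weighted norm to some $W_x=e+DU(x)$. We have $w_N(x)=\E W_x$ and
\begin{equation}\label{W}
\frac1{N^2}\sum_x\E\frac{|W_x|^2}{(1+r_x)^3}\les1,\qquad
\frac1{N^2}\sum_x\E|W_x|^{7/4}\les1,\qquad
\frac1{N^2}\sum_x\frac{|w_N(x)|^2}{m_x^3}\les1.
\end{equation}
The last two bounds follow from the first by H\"older's inequality, \eqref{mom} and Borell's lemma.

The functions $j_N$ are bounded in $L^2(\T)$. In case (B) this follows by duality from the second bound in \eqref{var}, since $j_N(x)=\Cov(\nu_x,Y)$. In case (A) we have $\sigma_N'=\E\nu_0$ and $j_N=\sigma_N''(p_N)e$. Differentiation under the integral is justified by \eqref{negmom}, and it gives
\begin{equation}\label{hess}
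\begin{split}
N^2\,e\cdot\sigma_N''e&=\sum_x\E\frac{|e^\perp|^2}{r_x}-\Var Y\\
&=\lim_k\E\Big[\sum_x\frac{|(e+DU_k(x))^\perp|^2}{r_x}+\sum_{x,x'}\big(\partial_xU_k(x')\big)^2\Big].
\end{split}
\end{equation}
For the second equality, expand the square and use \eqref{cov} with $G=Y$. Thus $0\le\sigma_N''\le CI$.

Take $G=\nu_0$, and define a matrix $A_L(p)$ by $A_L(p)e=\E_{\pi_p}[G_L'(\phi)l_e]$. By Lemma~\ref{lem:bdry}, these matrices are bounded uniformly in $L$ and $p$.

\begin{lemma}\label{lem:resp}
In both cases, every subsequence has a further subsequence along which $\E\eta\to p(\cdot)$ in $L^1(\T)$, $w_N\rightharpoonup w$ in $L^{7/4}$, and $j_N\rightharpoonup j$ in $L^2$. Along it, for every $\theta\in C(\T)$,
\begin{equation}\label{resp}
\int\theta\,\E\nu\to\int\theta(y)\,\E_{\pi_{p(y)}}\nu_0\dd y,\qquad
\int\theta j=\lim_{L\to\infty}\int\theta(y)A_L(p(y))w(y)\dd y .
\end{equation}
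\end{lemma}

\begin{proof}
In case (A), $\E\eta$ is constant. In case (B) it is bounded in $BV(\T)$ by \eqref{H1} and \eqref{mom}. This gives the subsequence.

\emph{Step 1: the local limit.} Let $x_N$ be a uniform site, independent of $\phi$. Passing to a further subsequence, we may assume that $(x_N/N,\eta_{x_N+\cdot},W_{x_N+\cdot})$ converges in law to a triple $(y,\eta,W)$. The limiting fields are curl-free on $\Z^2$, so $\eta=D\phi$ and $W=D\zeta$. Given $y$, they are jointly stationary. By \eqref{W}, $\E|W_0|^{7/4}<\infty$ and $\E[W_0\mid y]=w(y)$.

The coefficient of $\phi(x)$ in the linear part of $H$ is $O(1/N)$. Hence, given $y$, the law of $\phi$ is a Gibbs state. By \eqref{var}, \eqref{mom} and the $L^1$ convergence of $\E\eta$, the average of $\eta$ over a square of side $K$ differs from $p(y)$ by $O(1/K)$ in mean. Lemma~\ref{lem:uniq} identifies the conditional law as $\pi_{p(y)}$. This proves the first claim in \eqref{resp}.

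\emph{Step 2: the response of one box.} Fix $L$. Replacing $j_N(x)$ by its average over the interior sites of $x+B_L$ changes $\int\theta j_N$ by $o(1)$. This average is the derivative of $\E\bar G_L$, with the box translated to $x$. In case (A), conditioning on the outside of the box and using \eqref{cov} shows that it equals $\E[G_L'(l_e+U)]$.

In case (B), let $G_L^f$ be the conditional mean of $\bar G_L$, which now includes the tilt. Then
\[
\Cov(\bar G_L,Y)=\E\big[(G_L^f)'U\big]+\E\Cov(\bar G_L,Y\mid\text{outside}).
\]
The last term is at most $C_LN^{-1}\sum\E r_{x'}$, summed over the stencils that meet the box. Its average over $x$ tends to zero. By \eqref{GL}, $(G_L^f)'$ is bounded by $C_L$, and it tends to $G_L'$ locally uniformly in the boundary differences. Uniform integrability from \eqref{W} now gives, in both cases,
\begin{equation}\label{jL}
\int\theta j=\E\big[\theta(y)\,G_L'(\phi)\zeta\big]\qquad\text{for every large }L .
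\end{equation}

\emph{Step 3: large boxes.} Let $\mathcal I$ be the shift-invariant $\sigma$-field of the triple, which contains $y$. Put $\bar W=\E[W_0\mid\mathcal I]$. Lemma~\ref{lem:bdry} applies to $\zeta-l_{\bar W}$. We may therefore replace $\zeta$ by $l_{\bar W}$ in \eqref{jL}, with an error that vanishes as $L\to\infty$.

For a fixed vector $e'$, the variable $\E[G_L'(\phi)l_{e'}\mid\mathcal I]$ is the spatial average of a bounded function of $\eta$ alone. Since $\pi_{p(y)}$ is ergodic, it equals $A_L(p(y))e'$. Hence
\[
\E\big[\theta(y)G_L'(\phi)l_{\bar W}\big]=\E\big[\theta(y)A_L(p(y))\bar W\big]=\int\theta A_L(p)w .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sigma}}

Apply Lemma~\ref{lem:resp} in case (A), where $w=e$, with $\theta=1$. It shows that $A(p)=\lim_LA_L(p)$ exists, and that $\sigma_N''(p_N)\to A(p)$ whenever $p_N\to p$. Hence $A$ is continuous and $\sigma_N''\to A$ locally uniformly. Each $\sigma_N$ is even and vanishes at $0$, so $\sigma_N\to\sigma$ in $C^2_{\rm loc}$. Also $\sigma'(p)=\E_{\pi_p}\nu_0$.

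The upper bounds in \eqref{sigma} are now clear, and the last inequality there follows from \eqref{virial} and \eqref{mp}. For the remaining claims put $W^k_x=e+DU_k(x)$. By \eqref{hess},
\[
\limsup_k\frac1{N^2}\sum_x\CE_x(W^k_x)\les e\cdot\sigma_N''(p)e .
\]
The average of $W_x^k$ over $x$ is $e$. So \eqref{local}, \eqref{mp} and the Cauchy--Schwarz inequality give $|e|^2\les(1+|p|)^3\,e\cdot\sigma_N''(p)e$.

Finally, let $\bar\ell_N(p)$ be the mean of $\ell(\eta_0)$ under $P_{p,0}$. For each $x$ we have $\bar\ell_N'(p)\cdot e=\lim_k\E[\ell'(\eta_x)\cdot W_x^k]$. Lemma~\ref{lem:log} holds with $\Gamma=1$. It gives $\bar\ell_N(p)=\log(1+|p|)+O(1)$ and $|\bar\ell_N'\cdot e|^2\les e\cdot\sigma_N''e$. Integrate along the segment from $\tilde p$ to $p$ and let $N\to\infty$. This proves \eqref{logmono} with $\bar\ell(p)=\E_{\pi_p}\ell(\eta_0)$. \qed

\subsection{Proof of Theorem~\ref{thm:tilt}}\label{ssec:tilt}

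The limits below are unique, so we may pass to subsequences. We use case (B) of Lemma~\ref{lem:resp}. The identities $\E\partial_xH=0$ and their derivatives in $t$ read
\begin{equation}\label{weak}
\int\E\nu\cdot ND\theta=\ip{f_N,\theta},\qquad\int j_N\cdot ND\theta=\ip{g_N,\theta}
\end{equation}
for all grid functions $\theta$.

\emph{Part \ref{t1}.} Since $ND(\E\phi/N)=\E\eta$, we have $\E\phi/N\to v$ in $L^1$ with $\nabla v=p(\cdot)$. By \eqref{mom}, $\nabla v\in L^q$ for all $q<\infty$. The equation follows from \eqref{resp} and \eqref{weak}. As $\sigma'$ is bounded, the equation can be tested with the difference of two $W^{1,1}$ solutions. Strict convexity of $\sigma$ then gives uniqueness.

\emph{Part \ref{t2}.} Let $h_N=\frac{\mathrm d}{\mathrm dt}\E\phi/N$. The covariance in question is $\ip{\tilde g,h_N}$. Since $NDh_N=w_N$, we have $h_N\to h$ in $L^1$ with $\nabla h=w$. By \eqref{resp}, dominated convergence and \eqref{weak},
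\[
j=A(\nabla v)\nabla h\in L^2,\qquad-\dv j=g .
\]
The equation is not known to be uniformly elliptic, so we must still show that $h=\CL_v^{-1}g$.

By \eqref{H1}, we may assume that the grid functions $\lambda_x$ converge almost everywhere to some $\lambda\in H^1(\T)$. By \eqref{log} and \eqref{W},
\[
1+|\nabla v|\les e^\lambda,\qquad\int e^{-3\lambda}|\nabla h|^2<\infty .
\]
Put $z=h-\CL_v^{-1}g$. By \eqref{sigma}, $\int e^{-3\lambda}|\nabla z|^2<\infty$, and $F=A(\nabla v)\nabla z$ is a divergence-free $L^2$ field. Let $\chi_K=\min\{1,(K+1-\lambda)_+\}$. Then $\chi_K\uparrow1$ and $\|\nabla\chi_K\|_{L^2}\to0$ as $K\to\infty$. The function $\chi_K\arctan z$ lies in $H^1$, so it can be used to test $\dv F=0$:
\[
\int\frac{\chi_K}{1+z^2}\,\nabla z\cdot A(\nabla v)\nabla z=-\int(\arctan z)\,F\cdot\nabla\chi_K\to0 .
\]
Hence $\nabla z=0$, and $z=0$ since it has mean zero.

\emph{Part \ref{t3}.} We pass from variances to laws by tilting, as in \cite{NS}. Let $g$ be smooth with mean zero, let $g_N$ be its pixel averages, and put $S=\ip{g,\phi-\E\phi}$. By \eqref{tight} and Borell's lemma, there is $t_0>0$ such that $\E e^{2tS}\le2$ for $|t|\le t_0$.

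The measure with density $e^{tS}/\E e^{tS}$ is $P_{0,f_N+tg_N/N}$. This density is bounded in $L^2$. By \eqref{mom} and the Cauchy--Schwarz inequality, $f_N+tg_N/N$ is therefore $M'$-admissible with a fixed $M'$. It also converges to $f$. Part~\ref{t2} and \eqref{tight} give
\[
\frac{\mathrm d^2}{\mathrm dt^2}\log\E e^{tS}\to\ip{g,\CL_v^{-1}g}\quad\text{boundedly on }[-t_0,t_0].
\]
So $S$ is asymptotically normal with this variance. Tightness in $\CX$ and the moment bounds follow from \eqref{tight} and Borell's lemma. \qed

\section{Constructive limit at fixed parameters}\label{sec:constr}

We write elements of $\CX$ as $c+w$, with $c$ constant and $w$ of mean zero.

\begin{theorem}\label{thm:constr}
Let $\tau_N=\tau$ and $\kappa_N=\kappa$ be fixed, and let $\gamma=\CN(0,(\kappa\CL_0)^{-1})$. Then $\mu_N\Rightarrow\mu^{\tau,\kappa}$ in $\CX$, where $\mu^{\tau,\kappa}$ is the law of $c+w$ under the probability measure proportional to $e^{-\tau\Psi(c+w)}\gamma(\mathrm dw)\dd c$. The posterior means converge as well.
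\end{theorem}

By \eqref{virial}, $f=0$ is $1$-admissible. The theorem therefore follows from Theorem~\ref{thm:tilt}(\ref{t3}) and the next lemma, applied with $F_N=\tau\Psi_N$.

\begin{lemma}\label{lem:rew}
Let $\gamma_N\Rightarrow\gamma$ be laws on the mean-zero subspace of $\CX$, with bounded moments of every order. Let $F_N$ be as in Lemma~\ref{lem:coer}, and suppose that $F_N(u_N)\to F(u)$ whenever $u_N\to u$. Then the measures $e^{-F_N(c+w)}\gamma_N(\mathrm dw)\dd c$ converge weakly to $e^{-F(c+w)}\gamma(\mathrm dw)\dd c$. Their total masses have a finite positive limit, their moments are bounded, and their means converge in $\CX$.
\end{lemma}

\begin{proof}
By Skorokhod's theorem, take $w_N\sim\gamma_N$ converging almost surely to $w\sim\gamma$. Lemma~\ref{lem:coer} gives
\[
e^{-F_N(c+w_N)}\les\min\big\{1,\,e^{-c_0|c|+C(1+\|w_N\|_\CX)}\big\}.
\]
Hence the integrals in $c$ converge almost surely, by dominated convergence. Moreover,
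\begin{equation}\label{cint}
\int(1+|c|)^ke^{-F_N(c+w_N)}\dd c\les(1+\|w_N\|_\CX)^{k+1},
\end{equation}
which provides the required uniform integrability.
\end{proof}

\section{The coupled limit}\label{sec:coupled}

\begin{theorem}\label{thm:main}
Suppose that $\tau_N\to\infty$, $\rho_N=\kappa_N/\tau_N\to\rho\in(0,\infty)$, and $b_N\to b\in[0,\infty)$. Let $u\sim\mu_N$, and let $\bar u_N$ be the posterior mean.
\begin{enumerate}
\item The functional $J_b$ in \eqref{Jb} has a unique minimizer $u_*$ in $W^{1,1}(\T)$. It lies in $W^{1,q}$ for all $q<\infty$, and $\bar u_N\to u_*$ in $\CX$.
\item One has $\sqrt{\tau_N}\,(u-\bar u_N)\Rightarrow\CN(0,Q^{-1})$ in $\CX$, with bounded moments of every order. Here $Q=\Psi''(u_*)+\rho\CL_{bu_*}$ is the operator \eqref{Q}, understood as a sum of forms, the second of which vanishes on constants.
\item If $b>0$, then $\E\|u-u_*\|_{L^\infty}\to0$.
\end{enumerate}
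\end{theorem}

\subsection{Choice of the center}

The MAP estimate is not a suitable center. We look instead for a point $\hat u_N$ that is the mean of the prior tilted by the linearization of the likelihood at $\hat u_N$.

For mean-zero grid functions $f$, let $\Lambda_N(f)=N^{-2}\log\E e^{N\ip{f,\phi}}$, with expectation under $P_{0,0}$. Its domain is open, because $H$ is positively homogeneous. Its gradient $f\mapsto\E_{P_{0,f}}\phi/N$ is therefore a diffeomorphism onto the space of mean-zero grid functions \cite[Theorem 3.6]{Br}. The inverse map is the gradient of the Legendre transform $\Lambda_N^*(v)=\sup_f\{\ip{f,v}-\Lambda_N(f)\}$. Note that $\Lambda_N^*$ is unchanged by adding constants to $v$, and that $\Lambda_N^*(0)=0$.

\begin{lemma}\label{lem:leg}
For $0\le\epsilon\le1/2$ one has $\Lambda_N^*(v)\ge\epsilon\TV_N(v)-2\epsilon^2$.
\end{lemma}

\begin{proof}
As in \cite{BS}, we use the identity
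\[
\beta^{-1}e^{-\beta r}=\int_0^\infty e^{-r^2/(2t)-\beta^2t/2}\frac{\dd t}{\sqrt{2\pi t}} .
\]
With $\beta=1$, it represents $P_{0,0}$ as a mixture of centered Gaussian laws with precision forms $\sum_x|\eta_x|^2/t_x$. Let $|z_x|\le\epsilon$. Given $(t_x)$, the variance of $\sum z_x\cdot\eta_x$ is at most $\epsilon^2\sum t_x$. Use the identity again with $\beta^2=1-\epsilon^2$, and rescale $\phi$. This gives
\[
\E e^{\sum z_x\cdot\eta_x}\le\E e^{\epsilon^2\sum t_x/2}=\beta^{-N^2}\beta^{-(N^2-1)}\le e^{2\epsilon^2N^2}.
\]
Now choose $z_x$ with $z_x\cdot Dv(x)=\epsilon|Dv(x)|$, and define $f$ by $N\ip{f,\phi}=\sum z_x\cdot D\phi(x)$. Then $\ip{f,v}=\epsilon\TV_N(v)$ and $\Lambda_N(f)\le2\epsilon^2$.
\end{proof}

Let $\hat u_N$ minimize $\tau_N\Psi_N(u)+N^2\Lambda_N^*(b_Nu)$ over grid functions. Apply Lemma~\ref{lem:leg} with $\epsilon$ a small multiple of $b_N$, and recall that $N^2b_N^2=\rho_N\tau_N$. Wherever this functional does not exceed its value at $0$, both $\TV_N(u)$ and $\Psi_N(u)$ are then bounded. Lemma~\ref{lem:coer} bounds the mean of $u$. Hence $\hat u_N$ exists, is bounded in $L^2$, and is precompact in $\CX$.

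Let $\Pi_N$ denote averaging over pixels, and put
\begin{equation}\label{fN}
f_N=-\frac{b_N}{\rho_N}\,\Pi_N\Psi_N'(\hat u_N).
\end{equation}
The first-order condition says that $f_N$ has mean zero, that $P_{0,f_N}$ exists, and that $\E\phi/N=b_N\hat u_N$ modulo constants under this measure. By Assumption~\ref{ass}(\ref{a2}) and \eqref{virial}, $f_N$ is $M$-admissible with $M$ independent of $N$. The same holds for $tf_N$, $0\le t\le1$, since $t\mapsto\ip{f_N,\E_{P_{0,tf_N}}\phi}$ is nondecreasing and vanishes at $0$.

\subsection{Convergence of the centers}

Suppose that $\hat u_N\to\hat u$ in $\CX$ along a subsequence. By Assumption~\ref{ass}, the functions $g_N=f_N/b_N$ converge uniformly to $g=-\Psi'(\hat u)/\rho$.

If $b>0$, Theorem~\ref{thm:tilt}(\ref{t1}) gives $-\dv\sigma'(b\nabla\hat u)=bg$. If $b=0$, then for smooth mean-zero $\tilde g$,
\[
\ip{\tilde g,\hat u_N}=\int_0^1\Cov_{P_{0,tf_N}}\big(\ip{\tilde g,\phi},\ip{g_N,\phi}\big)\dd t\to\ip{\tilde g,\CL_0^{-1}g}
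\]
by Theorem~\ref{thm:tilt}(\ref{t2}) and \eqref{tight}. In both cases $\hat u\in W^{1,q}$ for all $q<\infty$, and
\begin{equation}\label{EL}
\Psi'(\hat u)=\rho\dv\sigma_b'(\nabla\hat u).
\end{equation}
By convexity, $\hat u$ minimizes $J_b$. Two minimizers have the same gradient, since $\sigma_b$ is strictly convex. They then coincide by Assumption~\ref{ass}(\ref{a3}). Thus $u_*$ exists and is unique, and $\hat u_N\to u_*$.

\subsection{Gaussian scale}

Put $\xi=\sqrt{\tau_N}(u-\hat u_N)=c+w$. By \eqref{fN}, $N\ip{f_N,\phi}=-\tau_N\ip{\Psi_N'(\hat u_N),u}$. So the posterior law of $(c,w)$ is proportional to $e^{-R_N(c+w)}\gamma_N(\mathrm dw)\dd c$. Here $\gamma_N$ is the law of $\rho_N^{-1/2}(\phi-\E\phi)$ under $P_{0,f_N}$, and
\[
R_N(\xi)=\tau_N\Big[\Psi_N\big(\hat u_N+\tau_N^{-1/2}\xi\big)-\Psi_N(\hat u_N)-\tau_N^{-1/2}\ip{\Psi_N'(\hat u_N),\xi}\Big].
\]
The function $R_N$ is convex and nonnegative. By Assumption~\ref{ass}(\ref{a1}), it tends to $\frac12\Psi''(u_*)[\xi,\xi]$ uniformly on bounded sets. Theorem~\ref{thm:tilt} gives $\gamma_N\Rightarrow\CN(0,(\rho\CL_{bu_*})^{-1})$.

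Lemma~\ref{lem:rew} now shows that $\xi\Rightarrow\CN(0,Q^{-1})$ with bounded moments. It also gives $\sqrt{\tau_N}(\bar u_N-\hat u_N)=\E\xi\to0$. This proves the first two parts of Theorem~\ref{thm:main}.

Let $b>0$. By \eqref{cint}, the posterior law of $w$ has a density with respect to $\gamma_N$ that is bounded in $L^2(\gamma_N)$. Since $NDu=\eta/b_N$, the bound \eqref{mom} gives $\E\|NDu\|_{L^4}\les1$. Let $\tilde u$ be the piecewise linear interpolant of $u$. Then $\|u-\tilde u\|_\infty\les N^{-1/2}\|NDu\|_{L^4}$. As $W^{1,4}(\T)$ embeds compactly in $C(\T)$, for every $\epsilon>0$ we have
\[
\|\tilde u-u_*\|_\infty\le\epsilon\|\nabla(\tilde u-u_*)\|_{L^4}+C_\epsilon\|\tilde u-u_*\|_\CX .
\]
Taking expectations, and letting $N\to\infty$ and then $\epsilon\to0$, proves the third part. \qed

\subsection{Relation to work on random interfaces}\label{ssec:relation}

The prior is a gradient interface model, and $\sigma$ is its surface tension. For uniformly convex pair potentials, the surface tension and the uniqueness of Gibbs states go back to Funaki and Spohn \cite{FS}. The variational principle for macroscopic profiles is proved in \cite{DGI}, and for general convex pair potentials in \cite{She}. The appearance of $\sigma$ in \eqref{Jb} is what these works lead one to expect.

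In the uniformly convex case, Gaussian limits around affine profiles were obtained in \cite{NS,GOS,Mil}, and $C^2$ regularity of the surface tension in \cite{AW1}. The principle that linearization commutes with homogenization, which lies behind Lemma~\ref{lem:resp}, is developed in \cite{AFK,AD}. The closest result to Theorem~\ref{thm:constr} is that of Armstrong and Wu \cite{AW2}. They prove a Gaussian free field limit for the pair potential $|t|$, that is, for the anisotropic TV prior, in infinite volume and at zero slope. Buchholz, Cotar and Schweiger \cite{BCS} treat a large class of nonconvex pair potentials of quadratic growth, again at zero slope. Gaussian fluctuations around curved profiles are known for exactly solvable models such as dimers \cite{Ken}.

Theorem~\ref{thm:main} does not follow from these results. The data produce a curved profile whose regularity is not known in advance, and the potential has linear growth. Moreover, the isotropic TV couples three sites and has mixed derivatives of both signs, so the usual comparison principle and random walk representation are unavailable. We are not aware of an earlier fluctuation theorem for this prior.

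\section{Comparison of the limits and resolution of edges}\label{sec:compat}

\subsection{MAP estimates and the case $b=\infty$}

In Theorem~\ref{thm:main} with $b>0$, the ratio $\alpha_N/\tau_N$ tends to $a=\rho/b$, and
\begin{equation}\label{Ja}
J_b(u)=\Psi(u)+a\int b^{-1}\sigma(b\nabla u).
\end{equation}
The MAP estimates have a different limit. Let $\mathcal M_a$ be the set of minimizers of $\Psi+a\TV$ on $BV(\T)$.

\begin{lemma}\label{lem:map}
Suppose that $\alpha_N/\tau_N\to a\in(0,\infty)$. Then the distance in $\CX$ from any MAP estimate to $\mathcal M_a$ tends to zero. If also $b_N\to\infty$, then $\mu_N$ concentrates on every neighborhood of $\mathcal M_a$.
\end{lemma}

\begin{proof}
The first claim is a standard $\Gamma$-convergence argument. Let $I_N=\Psi_N+(\alpha_N/\tau_N)\TV_N$. Sequences with bounded $I_N$ are precompact in $\CX$. If such a sequence $u_N$ converges to $u$, then $NDu_N\rightharpoonup\nabla u$ as measures, so $\liminf I_N(u_N)\ge\Psi(u)+a\TV(u)$. Mollifying a function and sampling it on the grid gives the matching upper bound. Hence every sequence with $I_N(u_N)-\min I_N\to0$ approaches $\mathcal M_a$.

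Let $u_0$ minimize $I_N$. By convexity and integration by parts,
\[
\tau_N\,\E[I_N(u)-\min I_N]\le\E\big[(u-u_0)\cdot\partial(\tau_NI_N)\big]=N^2 .
\]
If $b_N\to\infty$, then $N^2/\tau_N\to0$, and the second claim follows.
\end{proof}

\subsection{An example}\label{ssec:ex}

Let $k(y)=\sin2\pi y_1$ and $g\in\R$, and take
\[
\Psi_N(u)=\Psi(u)=\tfrac12\ip{1,u}^2+\tfrac12\big(\ip{k,u}-g\big)^2 .
\]
Testing with the field $(\cos2\pi y_1,0)$ gives $\TV(u)\ge2\pi\ip{k,u}$. Equality holds only for nonnegative multiples of $\operatorname{sign}k$, up to constants. Hence, for $g=2\pi a+1$, the MAP estimates converge to the discontinuous image $\frac\pi2\operatorname{sign}k$. By Theorem~\ref{thm:main}, for every $b\in(0,\infty)$ the posterior concentrates at a different, continuous image.

Let $u_b$ minimize \eqref{Ja}, for arbitrary $g$. By uniqueness, $u_b$ depends only on $y_1$ and satisfies $u_b(y_1+\frac12)=-u_b(y_1)$. So \eqref{EL} integrates to
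\[
\partial_1\sigma(bu_b',0)=\beta\cos2\pi y_1,\qquad2\pi a\beta=g-\ip{k,u_b}.
\]
By \eqref{sigma} we have $|\beta|\le1$, and therefore
\begin{equation}\label{ex}
|g-\ip{k,u_b}|\le2\pi a,\qquad b\,|u_b'(y_1)|\,\big(1-|\cos2\pi y_1|\big)\le1 .
\end{equation}

\subsection{Matching with the constructive limit}

\begin{theorem}\label{thm:match}
Fix $\rho>0$, and let $u_*$ and $Q$ be as in Theorem~\ref{thm:main} with $b=0$. If $u\sim\mu^{\tau,\rho\tau}$, then $\sqrt\tau(u-u_*)\Rightarrow\CN(0,Q^{-1})$ as $\tau\to\infty$. On the other hand, for each $b>0$ there is a likelihood for which $J_b$ and $J_0$ have different minimizers.
\end{theorem}

Since $b_N^2=\rho_N\tau_N/N^2$, the condition $b=0$ means exactly that $\tau_N=o(N^2)$.

\begin{proof}
The first claim follows the argument of \cite[Section 6.2]{Kat}. Shift the Gaussian prior by $u_*$. By \eqref{EL}, the Cameron--Martin factor cancels the linear term of $\tau\Psi$ at $u_*$. The law of $\sqrt\tau(u-u_*)=c+w$ is thus proportional to $e^{-R(c+w)}\gamma(\mathrm dw)\dd c$, where $\gamma=\CN(0,(\rho\CL_0)^{-1})$. Here $R$ is defined like $R_N$, with $(\Psi,u_*,\tau)$ in place of $(\Psi_N,\hat u_N,\tau_N)$. Lemma~\ref{lem:rew} gives the limit.

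For the second claim use the example. For the minimizer of $J_b$, the residual $|g-\ip{k,u}|$ is at most $2\pi\rho/b$, by \eqref{ex}. For the minimizer of the quadratic functional $J_0$, it is a fixed positive multiple of $|g|$. So the minimizers differ for large $g$.
\end{proof}

\subsection{The width of edges}

\begin{theorem}\label{thm:edge}
Fix $a>0$, and let $u_b$ minimize \eqref{Ja}. There is a constant $C$ such that, for all $b\ge1$,
\[
\int_0^1\Big(\operatorname*{ess\,sup}_{y_1}|\nabla u_b(y_1,y_2)|\Big)^{1/2}\dd y_2\le C\sqrt b .
\]
The same holds with the coordinates exchanged. The order $\sqrt b$ cannot be improved.
\end{theorem}

Thus, outside a set of rows of measure $\delta$, a change of gray level of size one needs a distance of at least $\delta^2/(C^2b)$.

\begin{proof}
In this proof the constants do not depend on $b$. Since $\sigma(p)\ge|p|/2-C$, comparison with $0$ and Lemma~\ref{lem:coer} bound $u_b$ in $W^{1,1}$. Hence $f=-\Psi'(u_b)/a$ is bounded in $W^{1,\infty}$. The function $v=bu_b$ solves $-\dv\sigma'(\nabla v)=f$. Subtract this equation from its translate by $z\in\R^2$, and test with $v(\cdot+z)-v$. With $\lambda=\bar\ell(\nabla v)$, inequality \eqref{logmono} gives
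\[
\int|\lambda(\cdot+z)-\lambda|^2\les\int\big(f(\cdot+z)-f\big)\big(v(\cdot+z)-v\big)\les b|z|^2 .
\]
So $\int|\nabla\lambda|^2\les b$. Also $\int e^\lambda\les\int(1+|\nabla v|)\les b$. On almost every row,
\[
\operatorname*{ess\,sup}_{y_1}e^{\lambda/2}\le\int_0^1e^{\lambda/2}\big(1+|\partial_1\lambda|\big)\dd y_1 .
\]
By the Cauchy--Schwarz inequality, the integral of the right side in $y_2$ is $O(b)$. Since $e^\lambda\gtrsim b|\nabla u_b|$, the bound follows.

For sharpness, take the example of Section~\ref{ssec:ex} with $g=2\pi a+1$. The first inequality in \eqref{ex} gives $\ip{k,u_b}\ge1$, and hence $\int|u_b'|\ge2\pi$. By the second, the part of this integral at distance more than $K/b$ from $\{0,\frac12\}$ is $O(1/K)$. Fixing a large $K$, we obtain $\operatorname{ess\,sup}|u_b'|\gtrsim b$ on every row.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:HS}}\label{app:HS}

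We use the $L^2$ method as in \cite{CFM}. Let $\mathsf L=\Delta-\partial H\cdot\partial$ on the space of free variables. We first check that $\mathsf LC_c^\infty$ is dense in the mean-zero part of $L^2$. Suppose that $G\in L^2$ is orthogonal to it. Then $F=Ge^{-H}$ solves $\Delta F=-\dv(F\partial H)$. Since $\partial H$ is bounded, $F$ and $G$ lie in $H^1_{\rm loc}$. Testing with $\chi^2G$, where $\chi$ is a cutoff, gives $\E[\chi^2|\partial G|^2]\le4\E[G^2|\partial\chi|^2]$. Letting $\chi\uparrow1$ with $\|\partial\chi\|_\infty\to0$ shows that $G$ is constant.

Choose $\psi_k\in C_c^\infty$ with $-\mathsf L\psi_k\to Y-\E Y$ in $L^2$, and put $U_k=\partial\psi_k$. Integration by parts gives \eqref{cov}. The other assertions of the first part follow from Bochner's identity $\E(\mathsf L\psi)^2=\CE(\partial\psi)$. This identity extends to Lipschitz $H\in W^{2,1}_{\rm loc}$ by mollification.

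For \eqref{local}, condition on all heights except $\phi(x+e_1)$ and $\phi(x+e_2)$. Divide the plane of $\eta=\eta_x$ into unit squares. On each square $S$ the conditional density is constant up to an absolute factor, so it suffices to work with Lebesgue measure on $S$. Let $\bar W$ be the mean of $W$ over $S$, and let $R=1+\max_S|\eta|$. The Poincar\'e inequality gives $\int_S|W-\bar W|^2\les\int_S|\delta_xW|^2$. Hence
\[
\frac{|\bar W|^2}{12}\le\int_S|\bar W\wedge\eta|^2\le R^2\int_S|\bar W^\perp|^2\les R^3\int_S\Big(\frac{|W^\perp|^2}{|\eta|}+|\delta_xW|^2\Big).
\]
The same bound then holds for $\int_S|W|^2$. Summing over the squares proves \eqref{local}. \qed

\section{Proof of Lemma~\ref{lem:log}}\label{app:log}

\subsection{Negative moments}

We first show that
\begin{equation}\label{neg}
\E r_x^{-t}\les m_x^{-t},\qquad t\in\{1,5/4\}.
\end{equation}
Put $\Theta=\max_xm_x\E r_x^{-1}$, which is finite. Fix $x$ and write $m=m_x$. Let $\varrho$ be the density of $\eta_x$, with mean $\bar\eta$ and principal standard deviations $s_1\ge s_2$.

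For a unit vector $e$, integration by parts gives $\Cov(e\cdot\eta_x,e\cdot\delta_xH)=1$ and
\[
\E(e\cdot\delta_xH)^2=\E\big[(e\cdot\delta_x)^2H\big]\les\sum_{|x'-x|\le2}\E r_{x'}^{-1}\les\min\{1,\Theta/m\}.
\]
Hence $s_2\gtrsim1$ and $s_2^{-1}\les\sqrt{\Theta/m}$.

A log-concave density on $\R^2$ with mean zero and identity covariance is at most $Ce^{-c|\eta|}$, with absolute constants \cite[Theorem 2]{KS}. Therefore
\[
\varrho(\eta)\les(s_1s_2)^{-1}\exp(-c|\eta-\bar\eta|/s_1).
\]
It follows that $\varrho\les(s_2m)^{-1}$ on the disc $\mathcal D=\{|\eta|\le m/4\}$. Indeed, if $|\bar\eta|\ge m/2$, we use $s_1^{-1}e^{-cm/(4s_1)}\les m^{-1}$. Otherwise $m\le1+|\bar\eta|+2s_1$ implies $m\les s_1$.

By Pr\'ekopa's theorem, $-\log\varrho(\eta)-|\eta|$ is convex. Let $\eta_*$ maximize $\varrho$ on $\mathcal D$. The optimality condition provides a subgradient $z$ of $|\cdot|$ at $\eta_*$ such that
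\[
\varrho(\eta)\le\varrho(\eta_*)\exp\{-(|\eta|-z\cdot\eta)\},\qquad\eta\in\mathcal D .
\]
As $|z|\le1$, the mean of the exponential over the circle $|\eta|=r$ is $O(r^{-1/2})$. Consequently
\[
\E r_x^{-t}\les m^{-t}+\frac1{s_2m}\int_0^mr^{1/2-t}\dd r\les m^{-t}\big(1+\sqrt\Theta\big).
\]
For $t=1$, taking the maximum over $x$ gives $\Theta\les1+\sqrt\Theta$. So $\Theta\les1$, and \eqref{neg} follows.

By Jensen's inequality, $-\log\E r_x^{-1}\le\lambda_x\le\log m_x$. This proves the first bound in \eqref{log}.

\subsection{The logarithmic estimate}

Integration by parts, H\"older's inequality, Borell's lemma and \eqref{neg} give
\begin{equation}\label{fisher}
\E\big[r_x|\delta_xH|^2\big]\les1+\sum_{|x'-x|\le2}\E\frac{r_x}{r_{x'}}
\le1+\sum_{|x'-x|\le2}\|r_x\|_{L^5}\|r_{x'}^{-1}\|_{L^{5/4}}\les1 .
\end{equation}
Write $\eta=\eta_x$, and let $\mathsf J$ be the rotation by a right angle. Consider the tangential field
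\[
Z=\frac{(W\cdot\mathsf J\eta)\,\mathsf J\eta}{1+|\eta|^2},\qquad|Z|\le|W^\perp| .
\]
The field $\mathsf J\eta/(1+|\eta|^2)$ is divergence-free, and $\mathsf J^2=-I$. Hence
\[
\delta_x\cdot Z=\frac{\mathsf J\eta\cdot(\delta_xW)\mathsf J\eta}{1+|\eta|^2}-\ell'(\eta)\cdot W .
\]
Since $\E[\delta_x\cdot Z]=\E[Z\cdot\delta_xH]$, we obtain
\[
\big|\E[\ell'(\eta)\cdot W]\big|\le\E|\delta_xW|+\Big(\E\frac{|W^\perp|^2}{r_x}\Big)^{1/2}\Big(\E\big[r_x|\delta_xH|^2\big]\Big)^{1/2}.
\]
Together with \eqref{fisher}, this proves the second bound in \eqref{log}. \qed

\section{Proof of Lemma~\ref{lem:bdry}}\label{app:bdry}

\subsection{A bound for fixed boundary values}

Fix $\phi$ and $\zeta$, and let $\E^\phi$ denote the mean under the box measure. Let $\psi$ be any function equal to $\zeta$ outside $B_L$. Integration by parts in the free variables turns \eqref{GL} into
\[
G_L'(\phi)\zeta=\E^\phi[\partial_\psi\bar G_L]-\Cov^\phi\Big(\bar G_L,\sum_x\nu_x\cdot D\psi(x)\Big).
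\]
The sums here run over the stencils that meet $B_L$. By \eqref{negmom}, the first term is at most $CL^{-2}\sum_x|D\psi(x)|$ in absolute value. By \eqref{var}, $\Var^\phi\bar G_L\les L^{-2}$ for both types of $G$. Using \eqref{var} once more, we get
\begin{equation}\label{sens}
|G_L'(\phi)\zeta|\les\frac1L\Big(\sum_x\omega_x|D\psi(x)|^2\Big)^{1/2},\qquad\omega_x=1+\E^\phi r_x^{-1}.
\end{equation}

By \eqref{negmom}, $\omega_x\les1$ unless the stencil has only one free site. In that case let $t$ be the free height, and let $x',x''$ be the fixed sites. Then $r_x\gtrsim|t-\phi(x')|^{1/2}|\phi(x')-\phi(x'')|^{1/2}$. Since $t$ has a bounded density, $\omega_x\les1+|\phi(x')-\phi(x'')|^{-1/2}$. For random $\phi$ as in the lemma, it follows that $\E\omega_x^{3/2}\les1$ for all $x$. Taking $\psi=\zeta=l_e$ proves the first assertion.

\subsection{Choice of the extension}

Let $q=7/4$, and let $\mathcal C$ be the boundary cycle of the square $[1,L-1]^2$. Set $\psi=\zeta$ on and outside $\mathcal C$. Inside, choose $\psi$ to minimize the $\ell^2$ norm $\|D\psi\|_{\rm int}$ over the interior stencils.

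There are $O(L)$ stencils that are not interior, and $D\psi=D\zeta$ on them. Use $\ell^q\subset\ell^2$, H\"older's inequality, and $\E\max\omega_x^{3/2}\les L$, the maximum being taken over these stencils. Their contribution to the expectation of \eqref{sens} is then at most
\[
CL^{-1}L^{1/3}L^{1/q}=CL^{-2/21}\to0 .
\]

It remains to prove that $\E\|D\psi\|_{\rm int}=o(L)$. Any function $\vartheta$ on $\Z^2$ has an extension $\psi$ from $\mathcal C$ to the inside such that
\begin{equation}\label{trace}
\|D\psi\|_{\rm int}\les L^{1-1/q}\|D\vartheta\|_{\ell^q(\mathcal C)} .
\end{equation}
To see this, interpolate $\vartheta$ linearly along the cycle. On a closed Lipschitz curve, $W^{1,q}\subset H^{1/2}$. So there is an $H^1$ extension to the square, and the factor in \eqref{trace} follows by scaling. Then apply the Scott--Zhang projection \cite{SZ} onto piecewise linear functions. It is bounded in the $H^1$ seminorm and preserves piecewise linear boundary values.

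Let $\zeta^K(x)$ be the average of $\zeta$ over $x+\{0,\dots,K-1\}^2$. By the mean ergodic theorem, $\epsilon_K=(\E|D\zeta^K(0)|^q)^{1/q}\to0$ as $K\to\infty$. Extend $\zeta^K$ from $\mathcal C$ using \eqref{trace}. The difference $\zeta-\zeta^K$ is stationary with a finite $q$-th moment, and we extend it by zero. The sum of these two extensions is a competitor for $\psi$. Hence
\[
\E\|D\psi\|_{\rm int}\les L\epsilon_K+C_KL^{1/q}.
\]
Divide by $L$, and let $L\to\infty$ and then $K\to\infty$. \qed

\end{document}
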